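# Identification of Lensed Gravitational Waves without a Lens Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A small lens leaves a beating pattern on a gravitational wave (GW), and spin precession can leave a similar one. Classifiers that separate the two have been assessed by simulating particular lenses and source populations. We present an identification method with proved performance. It covers every thin lens of bounded mass and extent, in full wave optics, and the lensed source may itself precess. We show that the power spectrum on any inspiral band determines the total redshifted lens mass, although the lens profile and the source parameters are unknown. This gives a classifier with a guaranteed false-alarm probability, and a confidence set for the mass that shrinks as a power of the signal-to-noise ratio. One detector suffices for post-Newtonian precession, and two polarizations suffice for arbitrary precession. In the latter case, many fringes of visibility $V$ leave at least a fraction $3V^4/2048$ of the signal power in a balanced network unexplained by any unlensed waveform. Both the exponent and the constant are optimal.

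*Keywords:* Gravitational waves; Gravitational lensing; Astronomy data analysis

## 1. Introduction

A GW that passes a lens of $\lesssim10^5M_\odot$ reaches us along paths whose delays can be shorter than the signal. Their interference modulates the waveform and carries information about the lens (Takahashi & Nakamura 2003). Precession of the orbital plane also modulates the waveform (Apostolatos et al. 1994), so it has to be excluded before a lens is claimed.

Kim et al. (2021) trained a convolutional network to make this distinction and to estimate lens parameters. It recognized $\gtrsim97\%$ of their lensed samples. Those samples used two lens models in geometrical optics and non-precessing sources. The accuracy fell to 62–68% on a different population with signal-to-noise ratios (SNRs) of 12–13. General lenses and lensed precessing sources were left open.

Later work has extended the numerical evidence. Hegde & More (2026) included wave optics and separated lensed non-spinning signals from unlensed precessing ones with up to 95% accuracy. Chan et al. (2025) used neural posterior estimation to simulate backgrounds for GW231123. Wadekar et al. (2026) and Roy & Janquart (2026) built two-image matched filters, and the latter identify 71% of their injections at a false-alarm probability of 1%. Chakraborty & Mukherjee (2025) search residuals without a lens model. Nguyen-Vo et al. (2026) found that regular precession can mimic a lens when fewer than three fringes are in band. These studies do not give a guarantee over all lens profiles or all precession histories.

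In this paper we supply such guarantees. We prove that (i) the lens mass is determined uniquely and stably without a lens model, (ii) one procedure classifies the signal and bounds that mass, uniformly over lenses and sources, and (iii) the worst-case separation of a beating pattern from precession obeys a sharp quartic law. The results are analytic. They improve the scope and the certainty of the identification, and we do not claim a higher average accuracy at present-day SNRs.

Section 2 describes the lenses, and Section 3 the sources and the procedure. Section 4 proves the results, and Section 5 discusses their limits. Three lemmas are proved in the appendices.

## 2. Lensed Gravitational Waves

A lens multiplies both polarizations by an amplification factor $F$. Put $\omega=2\pi f$, in a fixed unit of time, and scale the lens plane so that the geometric delay is $|x|^2/2$. In the thin lens approximation,

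$$
F=\frac{\omega}{2\pi i}\int e^{i\omega t(x)}d^2x,\qquad t(x)=\tfrac12\,x\cdot\Lambda x-2\int\ln|x-x'|\,dm(x'), \tag{1}
$$

where real $\omega$ is approached from $\operatorname{Im}\omega>0$. The positive definite matrix $\Lambda$ describes external convergence and shear. The measure $dm\ge0$ has total $m=2GM/c^3$, where $M=(1+z_L)M_L$ is the redshifted lens mass.

Our class $\mathcal L$ consists of all such lenses for which $dm$ is supported in a fixed disk, the eigenvalues of $\Lambda$ lie in a fixed compact subset of $(0,\infty)$, and $M\in\{0\}\cup[M_-,M_+]$ with $M_->0$. The value $M=0$ means unlensed, up to a constant magnification. The class contains any number of point masses, any truncated halo, and their mixtures.

**Lemma 1.** *There is $\omega_0>0$ such that $\mathcal G=|F|^2$ extends holomorphically to $\operatorname{Re}\omega>0$, $|\operatorname{Im}\omega|<\omega_0$, with bounds on compact sets that are uniform over $\mathcal L$. For $0<\omega<\omega_0$,*

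$$
\begin{aligned}
\mathcal G={}&e^{\pi m\omega}X(\omega)X(-\omega)+Y(\omega)Y(-\omega)\\
&+e^{\pi m\omega/2}\left[\omega^{im\omega}X(\omega)Y(-\omega)+\omega^{-im\omega}X(-\omega)Y(\omega)\right].
\end{aligned} \tag{2}
$$

*Here $X,Y$ are holomorphic and uniformly bounded in $|\omega|<\omega_0$, with $X(0)=(\det\Lambda)^{-1/2}$ and $Y(0)=0$. If $m=0$, then $X$ is constant and $Y=0$.*

Low-frequency expansions of $F$, and their link to the outer mass profile, are known (Tambalo et al. 2023; Tanaka & Suyama 2026). We need the exact form (2), proved in Appendix A.

We also consider the two-image factor of geometrical optics,

$$
F=\sqrt{\mu_+}\,(1-iae^{i\omega\Delta t}),\qquad |F|^2=\mu_+(1+a^2)(1+V\sin\omega\Delta t), \tag{3}
$$

with amplitude ratio $0<a\le1$ and visibility $V=2a/(1+a^2)$. In terms of the source position $y$, a point mass (PM) has $V=2/(y^2+2)$ and a singular isothermal sphere (SIS) has $V=\sqrt{1-y^2}$. In both models $\Delta t\propto M$ at fixed $y$, so $(V,\Delta t)$ determines $(M,y)$.

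## 3. Method

### 3.1 Gravitational-Wave Model

Fix a compact band $B\subset(0,\infty)$ and an integer $q\ge1$, and put $v=\omega^{1/q}$. A function has *post-Newtonian (PN) form* if it is a finite sum of terms

$$
c\,R(v)^{\nu}(\ln v)^{l}\exp\sum_{j<q}(b_j+b_j'\ln v)\,v^j . \tag{4}
$$

Here $R$ is a rational function without zeros or poles on the interval considered, $\nu$ is rational, $l\ge0$ is an integer, and the sum runs over finitely many integers. The coefficients may be complex.

A *PN family* $W_\theta$, with $\theta$ in a compact set $\Theta$, has this form on $B$, with fixed exponents and with coefficients that are real-analytic near $\Theta$. We require $W_\theta\ge0$ and $W_\theta\not\equiv0$ for $\theta\in\Theta$. Appendix B proves the following property.

**Lemma 2.** *Let $U_j$ have PN form, and let the numbers $c_j$ be distinct and either all real or all imaginary. If $\sum_jU_je^{c_j\omega}=0$ on an interval, then every $U_j$ vanishes identically.*

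#### 3.1.1 Setting I: One Detector

The signal is any function $h$ with $|h|^2=\lambda W_\theta|F|^2$, where $\lambda>0$. Its phase is unrestricted.

This includes the inspiral of IMRPhenomPv2, the waveform used by Kim et al. Its co-precessing amplitude is $f^{-7/6}$ times a polynomial in $f^{1/3}$. Its precession angle consists of a logarithm and powers up to $f^{1/3}$. The sine and cosine of its opening angle are rational in $f^{1/3}$, apart from a factor $1/|\mathbf J|$ whose square is rational (Hannam et al. 2014; Khan et al. 2016). Hence any compact set of masses, spins, orientations and sky positions gives a PN family, provided that the total angular momentum $\mathbf J$ does not vanish in band and the response is not identically zero.

Stationary-phase higher harmonics with phases through 3.5PN order are also allowed, because their common term $2\pi ft_c$ cancels in $|h|^2$.

#### 3.1.2 Setting II: Two Polarizations

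Now let the orbital plane move arbitrarily, and keep the dominant co-precessing mode $H(f)$, with $|H|^2=\lambda W_\theta$ and unrestricted phase. The wave tensor is proportional to $H\,\mathbf e\otimes\mathbf e$, where $\mathbf e=\mathbf e_1+i\mathbf e_2$ spans the orbital plane. With the third axis along the line of sight, write

$$
\mathbf e=(\xi^2-\eta^2,\ i(\xi^2+\eta^2),\ -2\xi\eta),\qquad|\xi|^2+|\eta|^2=1 .
$$

The circular polarizations are proportional to $(e_x\mp ie_y)^2$. After normalizing $H$, the signal is therefore

$$
h=(h_R,h_L)=FH\,(\xi^4,\eta^4). \tag{5}
$$

We allow any measurable $\xi(f),\eta(f)$.

Two polarizations are needed for this much freedom. A detector that sees only $h_\times$ measures $|H\cos\iota|$, and a free inclination $\iota(f)$ can then reproduce any $|F|$ up to scale.

### 3.2 A Precession-Invariant Power

In Setting II define

$$
P(h)=\left(\sqrt{|h_R|}+\sqrt{|h_L|}\right)^4 .
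$$

Equation (5) gives $P=|FH|^2$ for every orientation. For constant inclination this inversion is familiar from continuous waves (Whelan et al. 2014), and O'Shaughnessy et al. (2013) used circular polarizations to diagnose precession.

In Setting I put $P=|h|^2$, which is the same formula applied to $(h,0)$. In both settings,

$$
P(h)=\lambda W_\theta\,\mathcal G,\qquad |h|^2\le P(h)\le8|h|^2 .
$$

The function $P$ is not Lipschitz near circular polarization. Its stability is governed by the following inequality, proved in Appendix C.

**Lemma 3.** *For all $h,h'\in\mathbb C^2$, with $P=P(h)$ and $P'=P(h')$,*

$$
|h-h'|^2\ge\varphi(P,P'):=\frac{(P-P')^4}{32(P+P')^3},\qquad\varphi(0,0):=0. \tag{6}
$$

### 3.3 Identification Procedure

We observe $N$ equally spaced bins of width $\Delta f$ that cover $B$:

$$
d_k=s_k+n_k,\qquad s_k=\sqrt{w(f_k)\Delta f}\;Kh(f_k).
$$

The noise weight $w$ is positive and continuous, and the real components of $n$ are independent standard normal variables. In Setting I, $K=1$. In Setting II, $K$ is the known $2\times2$ network response, with singular values $1$ and $\kappa\in(0,1]$. The optimal SNR is $\rho=\|s\|$.

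Let $r_\alpha=2\sqrt N+\sqrt{2\ln(1/\alpha)}$. Gaussian concentration gives $\Pr(\|n\|>r_\alpha)\le\alpha$. Using the standard inversion of a residual test, we define

$$
\mathcal C=\{M':\ \|d-s'\|\le r_\alpha\text{ for some model signal }s'\text{ with lens mass }M'\}. \tag{7}
$$

We report $\mathcal C$ as the mass estimate, and we call the event lensed if $0\notin\mathcal C$.

The classification uses no lensed template, prior or training set. In Setting I it amounts to minimizing $\sum_k\big(|d_k|-\sqrt{\lambda w(f_k)W_\theta(f_k)\Delta f}\,\big)^2$ over $(\lambda,\theta)$.

## 4. Results

Positive constants $c,C$ may depend on $B$, $w$, $K$, the PN family and the lens class. They do not depend on the individual lens or source, or on $N$, $\alpha$ and $\rho$.

### 4.1 Performance of Regression

**Theorem 1.** *There are $C,\gamma>0$ such that, for any two lenses in $\mathcal L$, any $\theta_1,\theta_2\in\Theta$ and any $\lambda>0$,*

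$$
|M_1-M_2|\le C\Big(\sup_B\big|W_{\theta_1}\mathcal G_1-\lambda W_{\theta_2}\mathcal G_2\big|\Big)^{\gamma}. \tag{8}
$$

*The same holds if $\mathcal L$ is replaced by the unlensed case together with either the PM or the SIS factors (3), for $(M,y)$ in a compact rectangle in $(0,\infty)\times(0,1)$. For two such lenses, $|y_1-y_2|$ obeys the same bound.*

In particular, no unlensed model signal reproduces a lensed one. No change of profile, shear, distance or spin can hide a change of lens mass.

We use two classical results.

- *Two-constants theorem* (Ransford 1995, Section 4.3). If a holomorphic function is bounded by $C$ on a domain and by $\epsilon$ on a segment in it, then it is $O(\epsilon^\vartheta)$ on each compact subset. The exponent $\vartheta>0$ depends only on the three sets.
- *Łojasiewicz inequality* (Bierstone & Milman 1988, Theorem 6.4). If $\Phi$ and $\delta$ are real-analytic near a compact semialgebraic set, and $\Phi=0$ implies $\delta=0$ there, then $|\delta|^\ell\le C|\Phi|$ on that set for some $\ell>0$.

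The idea is to continue the spectrum around $\omega=0$. Each turn multiplies $\omega^{im\omega}$ by $e^{-2\pi m\omega}$, and no PN term behaves in this way. This lets us eliminate the unknown functions $X$ and $Y$.

*Proof. Step 1: reductions.* By Lemma 1, the functions $W_\theta\mathcal G$ are uniformly Lipschitz on $B$, and

$$
c\le\int_BW_\theta\,\mathcal G\,df\le C. \tag{9}
$$

If the lower bound failed, Montel's theorem would give a limit of functions $\mathcal G$ that vanishes identically. This is impossible, because (2) gives $\mathcal G\ge c$ for small positive $\omega$.

Write $W_1=W_{\theta_1}$, $W_2=\lambda W_{\theta_2}$, $Z=W_1\mathcal G_1-W_2\mathcal G_2$ and $\epsilon=\sup_B|Z|$. By (9), $\epsilon$ is bounded below when $\lambda$ lies outside a suitable compact subset of $(0,\infty)$, and (8) is then trivial. By compactness it suffices to treat $(\theta_1,\theta_2,\lambda)$ in a small closed ball. We may assume $m_1>0$. We run the argument separately for $m_2=0$ and for $m_2>0$.

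*Step 2: continuation.* Choose a small $\omega_1>0$, with $I=[\omega_1,2\omega_1]$ below both $\omega_0$ and the band, such that $|X|\ge c$ for $|\omega|\le2\omega_1$. Choose it also so that, at the center of the ball, no factor $R$ has a zero or pole with $|\omega|\in I$. Join the band to $I$ along the real axis, with small detours around zeros and poles. After shrinking the ball, these choices work throughout it.

Put $\zeta=\ln\omega$. By Lemma 1, $Z$ continues to a fixed neighborhood of the band, this path, and the strip $\operatorname{Re}\zeta\in\ln I$. It is uniformly bounded on compact subsets. The two-constants theorem gives $Z=O(\epsilon^\vartheta)$ on any fixed bounded part of the strip.

*Step 3: separation.* Insert (2) and write $Z=\sum_\sigma Z_\sigma$, where $Z_\sigma$ collects the terms containing $\omega^{i\sigma\omega}$. The labels are $\sigma=0,\pm m_1,\pm m_2$, with the last two omitted if $m_2=0$.

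Let $k$ be a common denominator of the exponents $\nu$, and let $T$ be the shift $\zeta\mapsto\zeta+2\pi iqk$. It fixes $v$, $R^\nu$, $X$ and $Y$. A term of $Z_\sigma$ that arises from (4) is therefore annihilated by $(T-\tau)^{l+1}$, where

$$
\tau=\exp\Big(2\pi ik\sum_{j<q}b_j'v^j-2\pi qk\,\sigma v^q\Big). \tag{10}
$$

Let $\Pi_\sigma(T)$ be the product of these annihilators over the terms of $Z_\sigma$, and put $\Pi^\sigma=\prod_{\sigma'\ne\sigma}\Pi_{\sigma'}$.

The resultant of these two polynomials can be written as $\mathcal R_\sigma=A_1\Pi_\sigma+A_2\Pi^\sigma$. The polynomials $A_1,A_2$ have bounded, $T$-invariant coefficients. Hence

$$
\mathcal R_\sigma Z_\sigma=A_2(T)\,\Pi^\sigma(T)\,Z=O(\epsilon^\vartheta) \tag{11}
$$

on the segments $\ln I$ and $\ln I+i\pi$.

Put $\mathcal R=\prod_\sigma\mathcal R_\sigma$. It depends on the lenses only through $m_1$ and $m_2$. If $m_1\neq m_2$, two roots (10) with different labels are different functions, since their exponents have different coefficients of $v^q$. In that case $\mathcal R\not\equiv0$.

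*Step 4: elimination of the lens profiles.* Since $|X_j|\ge c$, Equation (11) with $\sigma=m_j$ gives $\mathcal RW_jY_j(-\omega)=O(\epsilon^\vartheta)$. This also holds if $m_2=0$, since then $Y_2=0$. Equation (11) with $\sigma=0$ now becomes

$$
\mathcal R\left(W_1e^{\pi m_1\omega}E_1-W_2e^{\pi m_2\omega}E_2\right)=O(\epsilon^\vartheta),\qquad E_j=X_j(\omega)X_j(-\omega),
$$

on both segments.

Let a tilde denote evaluation at $\zeta+i\pi$. This reverses the sign of $\omega$ and leaves $E_j$ unchanged. Eliminate $E_2$ between the two relations and divide by $E_1$, which is bounded below. With $\delta=m_1-m_2$, we obtain

$$
\mathcal R\tilde{\mathcal R}\left(W_1\tilde W_2e^{\pi\delta\omega}-\tilde W_1W_2e^{-\pi\delta\omega}\right)=O(\epsilon^\vartheta)\quad\text{on }I. \tag{12}
$$

*Step 5: conclusion.* Let $\Phi$ be the integral over $I$ of the squared modulus of the left side of (12). It is real-analytic in the finitely many variables $(\theta_1,\theta_2,\lambda,m_1,m_2)$.

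The product $W_1\tilde W_2$ has PN form and is not identically zero. If $\delta\ne0$, Lemma 2 and Step 3 therefore show that $\Phi>0$. The Łojasiewicz inequality gives $|\delta|^\ell\le C\Phi\le C\epsilon^{2\vartheta}$, which is (8).

For the factors (3), expand the sines in exponentials. If $Z\equiv0$, Lemma 2 forces equal visibilities and, for lensed signals, equal delays. Thus $M$ and $y$ agree. The Łojasiewicz inequality applied directly to $\int_BZ^2df$ completes the proof. ∎

### 4.2 Performance of Classification

**Theorem 2.** *In either setting, let the true signal have SNR $\rho$ and lens mass $M$, with any of the lens classes of Theorem 1. With probability at least $1-\alpha$, we have $M\in\mathcal C$ and*

$$
|M'-M|\le C\left(\frac{r_\alpha}{\rho}+\frac1N\right)^{\gamma/4}\quad\text{for all }M'\in\mathcal C. \tag{13}
$$

*The false-alarm probability is at most $\alpha$ for every unlensed source, at every SNR. There are $N_0,C_0$ such that every lensed signal is identified with probability at least $1-\alpha$ once $N\ge N_0$ and $\rho\ge C_0r_\alpha$.*

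For fixed $\alpha$ and $N\sim\rho^{2/3}$, the mass error is thus $O(\rho^{-\gamma/6})$. The bounds hold source by source, so they survive any change of population within the model.

*Proof.* Suppose $\|n\|\le r_\alpha$. Then $M\in\mathcal C$, and any $s'$ in (7) satisfies $\|s-s'\|\le2r_\alpha$. We may assume that $N$ is large and $r_\alpha\le\rho/4$, since otherwise (13) is trivial.

By (9) and the Lipschitz bound, the scales $\lambda,\lambda'$ of the two signals lie between $c\rho^2$ and $C\rho^2$. Hölder's inequality and Lemma 3 give

$$
\sum_k\Delta f\,|P_k-P_k'|\le\Big(32\sum_k\Delta f\,\varphi(P_k,P'_k)\Big)^{1/4}\Big(\sum_k\Delta f\,(P_k+P_k')\Big)^{3/4}\le Cr_\alpha^{1/2}\rho^{3/2}.
$$

The function $Z=(P-P')/\lambda$ is uniformly bounded and Lipschitz. It follows that

$$
\int_B|Z|\,df\le C\big(\sqrt{r_\alpha/\rho}+1/N\big),\qquad\sup_B|Z|\le C\Big(\int_B|Z|\,df\Big)^{1/2}.
$$

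Theorem 1 yields (13).

If $M=0$, then $M\in\mathcal C$ means that there is no false alarm. If $M\ge M_-$, zero is excluded as soon as the right side of (13) is below $M_-$. ∎

### 4.3 Sharp Separation from Precession

For the beating pattern (3) in Setting II, the constants can be made explicit. Here the envelopes $W_\theta$ need not have PN form. They may be any compact set of non-negative continuous functions, none identically zero, so merger and ringdown can be included. We assume $|H|>0$ on $B$ for the true source.

We use the fine-bin norm $\|h\|^2=\int_Bw|Kh|^2df=\rho^2$. Let $D$ be the distance from $h$ to the set of all unlensed signals. Put $p=\mu_+(1+a^2)w|H|^2$ on $B$ and $p=0$ elsewhere.

**Theorem 3.**

*(a) If the envelope is known up to scale, as for $|H|\propto f^{-7/6}$, then for every delay and every precession history,*

$$
D^2\ge\frac{\kappa^2V^4}{256}\int\min\Big\{p(f),\,p\big(f+\tfrac1{2\Delta t}\big)\Big\}\sin^4(2\pi f\Delta t)\,df .
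$$

*(b) For any compact set of envelopes, as $\Delta t\to\infty$ and uniformly over phases and precession histories,*

$$
\frac{D^2}{\rho^2}\ge\frac{3\kappa^2V^4}{2048}-o(1). \tag{14}
$$

*(c) Let $\kappa=1$ and $a<1$. For every $H$ and $\Delta t$, there is a precession history with*

$$
\frac D\rho\le\left[\Big(\frac{1+a}{1-a}\Big)^{1/4}-1\right]^2. \tag{15}
$$

*For these histories, $\limsup_{\Delta t\to\infty}D^2/\rho^2\le(3V^4/2048)(1+O(V))$ as $V\to0$. Hence neither the exponent nor the constant in (14) can be improved.*

*Proof of (a) and (b).* We first show that

$$
\varphi(1+t,Q)+\varphi(1-t,Q)\ge t^4/128\qquad(|t|\le1,\ Q\ge0). \tag{16}
$$

By Hölder's inequality the left side is at least $(2t)^4/[32(2+2Q)^3]$. This settles $Q\le1$. The left side is also convex in $Q$, and its derivative at $Q=1$ is

$$
\frac{t^4(144-104t^2-7t^4)}{16(4-t^2)^4}\ge0 .
$$

This settles $Q\ge1$.

Let $h'$ be unlensed, with co-precessing mode $H'$. Put $t=V\sin(2\pi f\Delta t)$ and $Q=|H'|^2/[\mu_+(1+a^2)|H|^2]$. Lemma 3 gives

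$$
\|h-h'\|^2\ge\kappa^2\int_Bp\,\varphi(1+t,Q)\,df. \tag{17}
$$

Average this integral with its translate by $1/(2\Delta t)$, which reverses the sign of $t$. In case (a), $Q$ is constant, and (16) gives the claim.

In case (b), we may assume $\|h'\|\le2\rho$, since otherwise $\|h-h'\|>\rho$. The functions $Q$ are then uniformly bounded and equicontinuous. Replacing $Q(f+1/(2\Delta t))$ by $Q(f)$ therefore costs $o(1)$. Finally, the integral in (a) tends to $\frac38\int p\,df$, while $\rho^2\le\int p(1+t)\,df\to\int p\,df$.

*Proof of (c).* Set $\mu_+=1$, $b=\sqrt{1-a^2}$ and $\psi=2\pi f\Delta t$. We construct

$$
h=FH(\xi^4,\eta^4),\qquad h'=bH(\xi'^4,\eta'^4),\qquad F\xi^4=b\,\xi'^4 .
$$

The two signals then have the same co-precessing waveform up to distance, and identical right-handed polarizations.

Where $|F|\ge b$, keep the unlensed binary face-on, with $\eta'=0$ and $\xi'$ constant. Solving continuously for $\xi$ gives $u=|\xi|^2=\sqrt{b/|F|}\le1$. Where $|F|\le b$, exchange the roles, so that $u'=|\xi'|^2=\sqrt{|F|/b}$. Both binaries are face-on at the junctions, so the histories are continuous.

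The remaining phases can be chosen to satisfy the minimal-rotation condition of the co-precessing frame (Boyle et al. 2011), which reads $\operatorname{Im}(\bar\xi\,d\xi+\bar\eta\,d\eta)=0$. Since $d\arg F/d\psi=(1-b^2/|F|^2)/2$, it prescribes on the respective intervals the bounded rates

$$
\frac{d\arg\eta}{d\psi}=\frac{u(1+u+u^2+u^3)}8,\qquad\frac{d\arg\eta'}{d\psi}=\frac{1+u'+u'^2+u'^3}{8u'^3}.
$$

At every frequency,

$$
|h-h'|=|H|\big(\sqrt{|F|}-\sqrt b\,\big)^2,\qquad|h|\ge|H|\min(|F|,b).
$$

Both $|F|/b$ and $b/|F|$ are at most $\sqrt{(1+a)/(1-a)}$, which proves (15).

For small $V$, we have $\sqrt{|F|}-\sqrt b=(V/4)\sin\psi+O(V^2)$ and $|h|=|H|(1+O(V))$. Since $\sin^4\psi$ has mean $3/8$, the last claim follows. ∎

These bounds translate into SNR requirements. On the binned data, our procedure misses a lens with probability at most $\beta$ whenever its distance from the unlensed signals exceeds $r_\alpha+r_\beta$. The binned version of (17) is a Riemann sum of equicontinuous functions, so it converges uniformly. For any $\varepsilon>0$, enough fringes and fine enough bins, it therefore suffices that

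$$
\rho\ge(1+\varepsilon)\sqrt{2048/3}\;\frac{r_\alpha+r_\beta}{\kappa V^2}.
$$

Conversely, by the Neyman–Pearson lemma, no classifier has error probabilities at most $\alpha$ and $\beta$ on two signals that are closer than $z_\alpha+z_\beta$. Here $z_\alpha$ is the upper normal quantile. At fixed $N$, $r_\alpha/z_\alpha\to1$ as $\alpha\to0$. For $\kappa=1$ and many weak fringes, our procedure thus needs asymptotically the least worst-case SNR of any classifier as the error probabilities tend to zero.

The construction in (c) is pointwise, so it also applies to any binning. A PM lens at $y=1$ has $(1+a)/(1-a)=\sqrt5$, which gives two signals less than $0.05\rho$ apart. At $\rho\le50$, every classifier errs on at least one of them with probability above 10%. An accuracy of 97% in that SNR range cannot hold uniformly over the precession histories of Setting II.

## 5. Discussion

Kim et al. suggested that lensing might be identified for configurations that have no templates. Theorems 1 and 2 prove this for an infinite-dimensional class of lenses and for lensed precessing sources. They also show that the redshifted mass can be recovered without knowing the profile. Theorem 3 gives the worst-case size of the degeneracy with precession.

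The false-alarm and coverage statements hold at every SNR, but the power statements concern loud events. We have not computed $C$ or $\gamma$. They come from analytic continuation, and $\gamma$ may be very small. The explicit condition in Section 4.3 requires SNRs of hundreds or more. The histories in Theorem 3(c) are kinematically consistent, but we do not claim that they solve the spin equations of general relativity. A classifier that relies on those equations can need less SNR.

We have assumed Gaussian noise with a known spectrum. Setting II also assumes a known sky position and a single co-precessing mode. Saddle-point macro-images, and wave optics for lenses of infinite mass, lie outside $\mathcal L$. Theorem 1 concerns finite PN expressions, and it does not cover resummed tail factors, which describe a binary lensing its own radiation. A waveform error of known norm can be included by adding that norm to $r_\alpha$, with no other change to the proof of Theorem 2.

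The classification is a fit over source parameters alone. Computing all of $\mathcal C$ requires a search over lens profiles, and we leave an efficient algorithm for it to future work.

## Appendix A. Proof of Lemma 1

The case $m=0$ is a Gaussian integral. Let $m>0$, so that $m$ lies in a fixed interval $[m_-,m_+]$ with $m_->0$.

Put $z=-i\omega$, $\mu=1/\det\Lambda$ and $x=\sqrt{2s}\,\Lambda^{-1/2}\hat n$. Let $\langle\cdot\rangle$ denote the average over unit vectors $\hat n$. For $\operatorname{Re}z>0$,

$$
F=\sqrt\mu\,z\int_0^\infty\langle e^{-zt}\rangle\,ds .
$$

*Outer region.* For large $s$ we have $t=s-m\ln s-\chi$, where

$$
\chi=\int\ln\left[2(\Lambda^{-1/2}\hat n-\varepsilon x')^2\right]dm(x'),\qquad\varepsilon=(2s)^{-1/2}.
$$

With the square read as a bilinear form, $\chi$ is holomorphic and uniformly bounded for small complex $\varepsilon$. It is unchanged by $(\varepsilon,\hat n)\mapsto(-\varepsilon,-\hat n)$. Thus

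$$
\langle e^{z\chi}\rangle=\sum_{n\ge0}c_n(z)s^{-n},\qquad|c_n(z)|\le e^{C|z|}s_1^n,
$$

for a fixed $s_1$. The $c_n$ are entire, $c_0(0)=1$, and $c_n(0)=0$ for $n\ge1$. By the Schwarz lemma, $|c_n|\le C|z|s_1^n$ for $n\ge1$ and $|z|\le1$. Put $s_0=2s_1$.

*Inner region.* Let $J(z)=\int_0^{s_0}\langle e^{-zt}\rangle ds$. On this region $t$ is bounded below. For $0<b<1/m_+$, Jensen's inequality gives

$$
e^{bt(x)}\le C\int|x-x'|^{-2bm}\,\frac{dm(x')}{m},
$$

which is integrable in $x$ over the region. So $J$ is holomorphic for $\operatorname{Re}z>-1/m_+$, with uniform bounds on compact sets.

*The half-strip.* For $\omega$ in the first quadrant, rotate the outer contour to $s=s_0+iy$, $y\ge0$. The resulting integral converges locally uniformly for all $\operatorname{Re}\omega>0$. Hence $F$, and also $\mathcal G=F(\omega)\overline{F(\bar\omega)}$, extend to the half-strip with the stated bounds.

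*The origin.* For small $z>0$ and $\nu=1-n+mz$, the incomplete gamma function satisfies

$$
\int_{s_0}^\infty e^{-zs}s^{\nu-1}ds=z^{-\nu}\Gamma(\nu)-s_0^\nu\sum_{k\ge0}\frac{(-zs_0)^k}{k!\,(\nu+k)} .
$$

Termwise integration gives $F=z^{-mz}X_0(z)+Y_0(z)$, where

$$
X_0=\sqrt\mu\sum_nc_nz^n\,\Gamma(1-n+mz),
$$

$$
Y_0=\sqrt\mu\,z\Big[J-\sum_{n,k}\frac{c_n\,s_0^{1-n+mz}(-zs_0)^k}{k!\,(1-n+k+mz)}\Big].
$$

Take $|z|\le\min\{1,\ 1/s_0,\ 1/(2m_+)\}$. For $n\ge1$, the recurrence for $\Gamma$ gives $|\Gamma(1-n+mz)|\le C/|z|$, and the zero of $c_n$ cancels this pole. In $Y_0$, the factor $1-n+k+mz$ has modulus at least $1/2$ unless $k=n-1$. In that case it equals $mz$ and is again cancelled by $c_n$. Both sums are dominated by $C\sum_n2^{-n}$.

Therefore $X_0$ and $Y_0$ are holomorphic and uniformly bounded, with $X_0(0)=\sqrt\mu$ and $Y_0(0)=0$. They are real for real $z$.

Set $X(\omega)=X_0(-i\omega)$ and $Y(\omega)=Y_0(-i\omega)$. For $\omega>0$,

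$$
z^{-mz}=e^{\pi m\omega/2}\omega^{im\omega},\qquad\overline{X(\omega)}=X(-\omega),\qquad\overline{Y(\omega)}=Y(-\omega).
$$

Multiplying $F$ by its conjugate gives (2). ∎

## Appendix B. Proof of Lemma 2

Continue the identity to large $\omega$, avoiding the finitely many singular points. For $|\omega|$ beyond some radius, each $U_j$ is holomorphic in $\ln\omega$. Because only powers below $v^q$ occur in the exponent of (4), there is $b<1$ such that $U_j=O(e^{|\omega|^b})$ on each bounded range of $\arg\omega$. Rotating $\omega$ by $\pi/2$ reduces the imaginary case to the real one.

Suppose that some $U_j$ is not identically zero, and let $c_1$ be the largest exponent with $U_1\not\equiv0$. Solving the identity for $U_1$ gives $U_1=O(e^{-c|\omega|})$ for $|\arg\omega|\le\pi/4$.

Consider $U_1(e^{i\pi/4}\omega)\,U_1(e^{-i\pi/4}\omega)$ in a half-plane $\operatorname{Re}\omega\ge R_0$, with $R_0$ large. At each point one factor is exponentially small and the other is $O(e^{|\omega|^b})$. So the product is $O(e^{-c|\omega|/2})$ throughout the closed half-plane. A holomorphic function with such a bound vanishes identically (Titchmarsh 1939, Section 5.8). This contradicts $U_1\not\equiv0$. ∎

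## Appendix C. Proof of Lemma 3

Put $x_1=\sqrt{|h_R|}$ and $x_2=\sqrt{|h_L|}$, and define $x_1',x_2'$ likewise. By homogeneity and symmetry, we may assume

$$
x_1+x_2=1+e,\qquad x_1'+x_2'=1-e,\qquad0\le e\le1,\qquad s:=x_2+x_2'\le1 .
$$

Let $\delta_j=x_j-x_j'$ and $\Delta=\delta_1+\delta_2=2e$. Discarding phases gives

$$
|h-h'|^2\ge d^2:=\delta_1^2(2-s)^2+\delta_2^2s^2 .
$$

If $s\ge4/5$, the Cauchy–Schwarz inequality gives $\Delta^2\le(1+25/16)d^2\le3d^2$.

If $s<4/5$, we use $|\delta_2|\le s$ and $2-s>6/5$ to get

$$
\Delta^2=\delta_2^2+2\Delta\delta_1-\delta_1^2\le|\delta_2|s+\tfrac53\Delta|\delta_1|(2-s)\le d\sqrt{1+3\Delta^2}.
$$

In both cases,

$$
d^2\ge\frac{\Delta^4}{1+3\Delta^2}=\frac{16e^4}{1+12e^2}.
$$

Since $P=(1+e)^4$ and $P'=(1-e)^4$,

$$
\varphi(P,P')=\frac{16e^4(1+e^2)^4}{(1+6e^2+e^4)^3}.
$$

With $E=e^2$, inequality (6) now follows from

$$
(1+6E+E^2)^3-(1+E)^4(1+12E)=2E+57E^2+176E^3+62E^4+6E^5+E^6\ge0 .\qquad∎
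$$
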